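\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Polynomial Bounds for the Number of Equilibria of Point-Charge Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

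\begin{document}

\begin{abstract}
Consider \(n\) point charges \(q_i\), and put
\(\kappa=\sum|q_i|/\min|q_i|\). We prove that positive coplanar charges have
at most \(\kappa^C\) equilibria, counted with multiplicity, where \(C\) is an
absolute constant. Nothing is assumed about their positions in the plane. In
particular, \(n\) equal coplanar charges have at most \(n^C\) equilibria. For
charges of arbitrary signs and nonzero sum, in any dimension and for any
inverse power, we prove a bound that is polynomial in \(\kappa\), in
\(\sum|q_i|/|\sum q_i|\), and in an explicit condition number of the sites. In
\(\R^3\) this condition number is finite exactly when no three sites are
collinear and no four are concyclic. The earlier upper bounds in both settings
are exponential in \(n\). The main ingredient is a B\'ezout-type inequality
for a single sheet of the multivalued complexified field, independent of the
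number of sheets. It is derived from the Ohsawa--Takegoshi extension theorem.
A bound polynomial in \(n\) alone, valid for all configurations, remains open.
\end{abstract}

\maketitle

\section{Introduction}

Nonzero real charges \(q_1,\ldots,q_n\), placed at distinct sites
\(a_1,\ldots,a_n\in\R^d\), generate the potential
\begin{equation}\label{eq:potential}
  V(x)=\sum_{i=1}^n q_i\,|x-a_i|^{-2\alpha},\qquad \alpha>0.
\end{equation}
The Coulomb case is \(d=3\), \(\alpha=\frac12\). An equilibrium is a zero of
\(\nabla V\) in the complement of the sites. Maxwell's problem asks how many
equilibria there can be.

Maxwell's proposed bound \((n-1)^2\) was disproved by Arathoon, Ball, and
Kvalheim \cite{ABK}, and the known upper bounds are far larger. Gabrielov,
Novikov, and Shapiro obtained the first one from fewnomial theory \cite{GNS}.
It was improved by Zolotov \cite{Zolotov}, and then by Edelsbrunner, Fillmore,
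and Oliveira, whose bound is \(2^n(3n-2)^3\) for generic Coulomb
configurations \cite{EFO}. Enciso and Peralta-Salas showed that Coulomb
charges of one sign always have finitely many equilibria, and at most
\(2^{n-4}(n-1)(9n^2+9n+10)\) \cite{EPS}. Killian's bound for planar
configurations is also exponential \cite{Killian}. The existence of a
polynomial bound is a long-standing question; see the introduction of
\cite{BKLNZ}.

The factor \(2^n\) has a simple origin. Each distance in the Coulomb potential
is a square root. B\'ezout's theorem counts the solutions for all \(2^n\)
choices of signs together, whereas the physical problem concerns one choice.

In one variable this difficulty has been overcome. Duan \cite{Duan} and
Oliveira \cite{Oliveira} proved the sharp bound \(2n-1\) for the critical
points of a nonconstant restriction of \(V\) to a line. Binyamini, Kiro,
Logunov, Novikov, and Zakharov proved polynomial bounds for the real zeros of
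general sums of radicals \cite{BKLNZ}. These proofs rely on Wronskians or on
planar topology, and they concern one equation in one unknown. For systems,
growth estimates alone do not bound the number of zeros, as the example of
Cornalba and Shiffman shows \cite{CS}.

We prove polynomial bounds for the equilibria themselves in two settings. The
first is that of positive coplanar charges with polynomially bounded ratios,
at arbitrary positions. It includes all planar configurations of equal
charges. The second is that of signed charges in any dimension, with sites in
quantitative general position. We know of no earlier subexponential bound in
either setting.

The argument has two parts. We first lift \(V\) to a Stein manifold on which
it is single-valued. The Ohsawa--Takegoshi theorem \cite{OT} provides a
holomorphic function \(h\) that equals \(1\) at a given physical point and has
a bounded \(L^2\) norm over all the sheets together. We sum a truncation of
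\(|h|^2\) over the solutions of \(\nabla V=y\). If those solutions cannot
approach the branch locus, the sum is plurisubharmonic in \(y\). Its value at
\(y=0\) is then at most its mean, which is controlled by the norm of \(h\).
The second part keeps the solutions away from the branch locus. In general
position this is linear algebra. For arbitrary planar sites it requires
positivity and an estimate of harmonic measure across many scales.

Several of the tools have well-known antecedents. In one variable, functions
like \(h\) belong to the theory of character-automorphic functions and to
Suita's problem \cite{Widom,Suita}. The paraboloid embedding of
Section~\ref{sec:signed} is classical. Enciso and Peralta-Salas \cite{EPS} use
it to analyze the poles of the field along a hypothetical curve of equilibria.
Our planar weight, a sum of two harmonic measures, is modeled on the cross
theorem for separately holomorphic functions \cite{Siciak}.

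\section{Normalization and main results}
\label{sec:main}

Throughout, \(n\geq2\), \(d\geq2\), and \(\cA=\{a_1,\ldots,a_n\}\). The
\emph{multiplicity} of an equilibrium is the local degree of the holomorphic
extension of \(\nabla V\). It is one at a nondegenerate equilibrium, and it is
infinite by convention if the zero is not isolated in \(\CC^d\). Put
\begin{equation}\label{eq:kappa}
  \kappa=\frac{\sum_i|q_i|}{\min_i|q_i|}\geq n.
\end{equation}
For charges of equal magnitude, \(\kappa=n\).

\begin{theorem}[Coplanar polynomial bound]\label{thm:planar}
Let \(0<\alpha\leq1\). There is a constant \(C=C(\alpha)\) with the following
property. If all charges are positive and the sites lie in a two-dimensional
affine plane, then \(V\) has at most \(\kappa^C\) equilibria in \(\R^d\),
counted with multiplicity.
\end{theorem}

For the second theorem, rescale the sites so that \(\diam\cA=1\). Define a
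symmetric matrix \(G=(G_{ij})_{0\leq i,j\leq n}\) by
\[
  G_{00}=0,\qquad G_{0i}=1,\qquad G_{ij}=|a_i-a_j|^2\qquad(i,j\geq1).
\]
Write \(G_I\) for its principal submatrix with index set \(I\), and put
\begin{equation}\label{eq:delta}
  \delta=\min\bigl\{|\det G_I|:\ I\subset\{0,\ldots,n\},\
  2\leq|I|\leq d+1\bigr\}\leq1.
\end{equation}
For \(d=2\), the number \(\delta\) is at least the sixth power of the least
distance between the rescaled sites. For \(d=3\), it is positive exactly when
no three sites are collinear and no four are concyclic; see
Section~\ref{sec:lift}.

\begin{theorem}[Signed polynomial bound]\label{thm:signed}
Let \(\alpha>0\). There is a constant \(C=C(d,\alpha)\) with the following
property. Suppose that \(\delta>0\), and allow charges of arbitrary signs.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every \(R\geq1\), there are at most \((\kappa R/\delta)^C\)
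equilibria with \(|x-a_1|\leq R\diam\cA\), counted with multiplicity.
\item If \(\sum q_i\neq0\) and \(\kappa_0=\sum|q_i|/|\sum q_i|\), there are at
most \((\kappa\kappa_0/\delta)^C\) equilibria in \(\R^d\), counted with
multiplicity.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope of the bounds]\label{rem:scope}
Neither theorem assumes that the equilibria are nondegenerate or isolated.
Theorem~\ref{thm:planar} allows any symmetry and any hierarchy of clusters.
The theorems do not settle the polynomial Maxwell problem in full. Both bounds
deteriorate when the ratios of the charges are superpolynomial, and the second
deteriorates as \(\delta\to0\). We have not tried to optimize the exponents.
\end{remark}

In the proofs, \(C\) and \(c\) denote positive constants that depend only on
\(d\) and \(\alpha\) and may change from line to line. We normalize
\(\min|q_i|=1\), so that \(\sum|q_i|=\kappa\).

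Sections~\ref{sec:peak} and~\ref{sec:count} establish the counting theorem
behind both results. Theorem~\ref{thm:signed} is proved in
Section~\ref{sec:signed}, and Theorem~\ref{thm:planar} in
Sections~\ref{sec:shields} and~\ref{sec:planar}. The last two sections contain
consequences and examples.

\section{Peak functions on the logarithmic cover}
\label{sec:peak}

On \(\CC^d\), write \(x\cdot y\) for the complex bilinear product and \(|x|\)
for the Hermitian norm. Put \(Q_i(x)=(x-a_i)\cdot(x-a_i)\) and
\begin{equation}\label{eq:cover}
  M=\bigl\{(x,\lambda)\in\CC^d\times\CC^n:\
  e^{\lambda_i}=Q_i(x)\ \text{for }i=1,\ldots,n\bigr\}.
\end{equation}
This is a closed complex submanifold of \(\CC^{d+n}\), so it is Stein. The
projection \(\pi(x,\lambda)=x\) is a covering of the complement of the cones
\(\{Q_i=0\}\). We use \(x\) as a local coordinate on \(M\), and write \(dv\)
for Lebesgue measure and for its pullback.

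The potential extends to the holomorphic function
\[
  V=\sum_{i=1}^n q_ie^{-\alpha\lambda_i}
\]
on \(M\), and \(\nabla V\colon M\to\CC^d\) denotes its holomorphic gradient. A
point of \(\R^d\setminus\cA\) is identified with its unique lift for which all
\(\lambda_i\) are real. On every sheet,
\(|e^{-\alpha\lambda_i}|=|Q_i|^{-\alpha}\).

We use the following form of the extension theorem \cite{OT}; see also
\cite{GZ}. The \(L^2\) norm of a holomorphic form of top degree is defined
without reference to a metric.

\begin{theorem}[Ohsawa--Takegoshi]\label{thm:OT}
Let \(X\) be a Stein manifold of dimension \(k\geq1\). Let \(s\) be
holomorphic on \(X\), with \(|s|<1\) and \(ds\neq0\) on \(Y=\{s=0\}\). For
every square-integrable holomorphic \((k-1)\)-form \(g\) on \(Y\), there is a
holomorphic \(k\)-form \(\widetilde g\) on \(X\) that equals \(ds\wedge g\)
along \(Y\) and satisfies \(\|\widetilde g\|_{L^2}\leq C_k\|g\|_{L^2}\). The
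constant depends only on \(k\).
\end{theorem}

When \(k=1\), the form \(g\) is a function on a discrete set, with its
\(\ell^2\) norm.

\begin{lemma}[Peak function]\label{lem:peak}
Let \(M_R=M\cap\{|x|<R\}\) and \(\xi\in M_R\). There is a holomorphic function
\(h\) on \(M_R\) such that
\begin{equation}\label{eq:peak}
  h(\xi)=1,\qquad \int_{M_R}|h|^2\,dv\leq CR^{2d}.
\end{equation}
\end{lemma}

\begin{proof}
Put \(s_k=(x_k-x_k(\xi))/(2R)\). For \(0\leq k\leq d\), let \(X_k\) be the
subset of \(M_R\) on which \(s_j=0\) for all \(j>k\). It is a Stein manifold
of dimension \(k\), with local coordinates \(s_1,\ldots,s_k\). Start with the
function on the discrete set \(X_0\) that is \(1\) at \(\xi\) and \(0\)
elsewhere. Apply Theorem~\ref{thm:OT} successively to \(X_1,\ldots,X_d\), on
each connected component. The result is a form
\(h\,ds_d\wedge\cdots\wedge ds_1\) on \(M_R\) of norm at most \(C\), with
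\(h(\xi)=1\).
\end{proof}

The integral in \eqref{eq:peak} extends over infinitely many sheets, and its
bound does not involve \(n\). This is the step that removes the exponential
factor.

\section{From boundary estimates to a polynomial count}
\label{sec:count}

We also need a special case of Yomdin's quantitative Sard theorem
\cite{Yomdin}; see also \cite{YC}.

\begin{theorem}[Yomdin]\label{thm:yomdin}
Let \(f\) be a real \(C^{2k}\) function on the closed unit ball of \(\R^k\),
whose derivatives of order at most \(2k\) are bounded by \(1\). For
\(0<\eta\leq1\), the set \(f(\{|\nabla f|\leq\eta\})\) has Lebesgue measure at
most \(C_k\eta^{1/2}\).
\end{theorem}

In the next statement, closures and boundaries are taken in \(M\). The set
\(\Omega\) may meet infinitely many sheets.

\begin{theorem}[Single-sheet counting theorem]\label{thm:count}
Let \(H\geq\kappa\) and \(b\geq1\). Let \(\Omega\subset M\) be open, and let
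\(\psi\colon\overline\Omega\to(-\infty,0]\) be continuous, and
plurisubharmonic in \(\Omega\). Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On \(\overline\Omega\), one has \(|x|\leq H\) and
\(|Q_i|\geq(1+|x-a_i|)/H\) for all \(i\).
\item At each point of \(\partial\Omega\), at least one of the inequalities
\[
  \psi\leq-1,\qquad |\nabla V|\geq 1/H,\qquad |V|\geq2b
\]
holds.
\end{enumerate}
Then the set \(\cE\) of real equilibria in \(\Omega\) at which
\(\psi\geq-\frac12\) and \(|V|\leq b\) has at most \(H^C\) elements, counted
with multiplicity.
\end{theorem}

\begin{proof}
Since \(H\geq2\), constant factors can be absorbed into powers of \(H\). Put
\(r_0=1/(8H)\). If \(x\in\pi(\overline\Omega)\) and \(|y|\leq r_0\), then (a)
gives
\[
  |Q_i(x+y)-Q_i(x)|\leq2r_0|x-a_i|+r_0^2\leq\tfrac14|Q_i(x)|.
\]
Hence, for \(\zeta\in\overline\Omega\) and \(r\leq r_0\), the ball of radius
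\(r\) about \(\pi(\zeta)\) lifts to a ball \(B(\zeta,r)\subset M_{2H}\) about
\(\zeta\). On \(B(\zeta,r_0)\) we have \(|V|\leq H(2H)^\alpha\). By Cauchy's
estimates, the derivatives of \(V\) of order at most \(4d\) are bounded by
\(H^C\) on \(B(\zeta,r_0/2)\).

\smallskip
\noindent\emph{Localization.}
Fix \(\xi\in\cE\), and take \(h\) from Lemma~\ref{lem:peak} with \(R=2H\). The
mean value inequality gives \(|h|\leq H^{C_1}\) on every ball
\(B(\zeta,r_0/2)\) with \(\zeta\in\overline\Omega\). Cauchy's estimates then
give a radius \(r_1=H^{-C}\), independent of \(\xi\), such that
\begin{equation}\label{eq:h-large}
  |h|\geq\tfrac12\quad\text{on }B(\xi,r_1).
\end{equation}
Define \(L>0\) by \(e^{L/2}=16H^{C_1}\), and set
\[
  \Theta=|h|\,e^{L(\psi+1/2)},\qquad
  K=\{\zeta\in\overline\Omega:\ \Theta(\zeta)\geq\tfrac18\}.
\]
The function \(\log\Theta\) is plurisubharmonic in \(\Omega\), and
\(\Theta\leq H^C|h|\). Where \(\psi\leq-1\) we have
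\(\Theta\leq\frac1{16}\). Thus \(\psi>-1\) on \(K\).

For \(\zeta\in K\) we have \(|h(\zeta)|\geq H^{-C}\), so the integral of
\(|h|^2\) over \(B(\zeta,r_0/8)\) is at least \(H^{-C}\). By \eqref{eq:peak},
a disjoint family of such balls has at most \(H^C\) members. Taking a maximal
family, we see that \(K\) is covered by at most \(H^C\) balls
\(B(\zeta,r_0/4)\). In particular, \(K\) is compact.

\smallskip
\noindent\emph{Choice of a level.}
Apply Theorem~\ref{thm:yomdin}, after rescaling, to \(|V|^2\) on each of these
balls. The values of \(|V|^2\) on \(K\cap\{|\nabla V|\leq\eta\}\) form a set
of measure at most \(H^C\eta^{1/2}\). Choose \(\eta=H^{-C}<1/H\) so that this
measure is less than \(1\). Since \((b^2,4b^2)\) has length at least \(3\),
there is \(t\in(b,2b)\) such that \(|V|\neq t\) on
\(K\cap\{|\nabla V|\leq\eta\}\). Put
\[
  \Omega'=\Omega\cap\{|V|<t\},\qquad
  Z=K\cap\{|V|\leq t,\ |\nabla V|\leq\eta\}.
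\]
No point of \(Z\) satisfies any of the inequalities in (b). Therefore \(Z\) is
a compact subset of \(\Omega'\). It contains every point of \(\Omega'\) at
which \(\Theta\geq\frac18\) and \(|\nabla V|\leq\eta\).

\smallskip
\noindent\emph{Discreteness of the fibres.}
Let \(|y|<\eta\). Let \(W\) be an irreducible component of the analytic set
\(\Omega'\cap\{\nabla V=y\}\) that contains a point with
\(\Theta>\frac18\). The set \(W\cap Z\) is compact, and \(\Theta<\frac18\) on
\(W\setminus Z\). So \(\Theta\) attains its maximum on \(W\), and it is
constant there by the maximum principle. Then \(W\subset Z\) is a compact
irreducible analytic subset of a Stein manifold, and hence a point. Thus every
point of the fibre at which \(\Theta>\frac18\) is isolated in the fibre.

\smallskip
\noindent\emph{The trace.}
The function \(\chi=\max(\Theta^2-\frac1{16},0)\) is continuous and
plurisubharmonic in \(\Omega\). For \(|y|<\eta\), define
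\begin{equation}\label{eq:trace}
  T(y)=\sum_{\zeta\in\Omega':\ \nabla V(\zeta)=y,\ \chi(\zeta)>0}\chi(\zeta),
\end{equation}
where each point is repeated according to its multiplicity. We claim that
\(T\) is plurisubharmonic.

Fix \(y_0\) with \(|y_0|<\eta\). The points of the compact set
\(Z\cap\{\Theta\geq\frac14\}\) over \(y_0\) are isolated in their fibre, so
there are finitely many. They have disjoint neighborhoods in \(\Omega'\) on
each of which \(\nabla V\) is a finite branched covering of a small ball about
\(y_0\). By compactness, these neighborhoods contain all the points in
\eqref{eq:trace} when \(y\) is close to \(y_0\). The sum of a continuous
plurisubharmonic function over the fibres of a finite branched covering is
continuous. It is plurisubharmonic off the branch locus, and therefore
everywhere. This proves the claim.

The mean value inequality and the change of variables \(y=\nabla V\) now give
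\begin{equation}\label{eq:trace-bound}
  T(0)\leq\frac{C}{\eta^{2d}}\int_{|y|<\eta}T\,dv
  \leq\frac{C}{\eta^{2d}}\int_Z\chi\,|\det\Hess V|^2\,dv
  \leq H^C\int_{M_{2H}}|h|^2\,dv\leq H^C.
\end{equation}
By \eqref{eq:h-large}, each point of \(\cE\cap B(\xi,r_1)\) has
\(\Theta\geq\frac12\), and hence \(\chi\geq\frac3{16}\). These points lie in
\(\Omega'\), so their total multiplicity is at most \(H^C\).

Finally, \(\cE\) lies in a ball of radius \(H\) in \(\R^d\). A maximal
\((r_1/2)\)-separated subset has at most \(H^C\) points \(\xi\), and the
corresponding balls \(B(\xi,r_1)\) cover \(\cE\).
\end{proof}

\section{Proof of the signed theorem}
\label{sec:signed}

\subsection{The paraboloid embedding}
\label{sec:lift}

Normalize \(a_1=0\) and \(\diam\cA=1\). On
\(\CC\times\CC^d\times\CC\), consider the bilinear form
\[
  \langle(s,u,t),(s',u',t')\rangle=st'+s't-2\,u\cdot u',
\]
and the null vectors
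\[
  A_0=(0,0,1),\qquad A_i=(1,a_i,|a_i|^2),\qquad X=(1,x,x\cdot x).
\]
Then \(\langle A_i,A_j\rangle=G_{ij}\), \(\langle X,A_0\rangle=1\), and
\(\langle X,A_i\rangle=Q_i(x)\) for \(i\geq1\). By Cramer's rule,
\begin{equation}\label{eq:inverse}
  \|G_I^{-1}\|\leq C/\delta\qquad(2\leq|I|\leq d+1).
\end{equation}

On real vectors the form has signature \((1,d+1)\). For \(i\neq j\), the
vector \(A_i+A_j\) has positive square, so every real subspace containing it
is nondegenerate. Thus, for \(|I|\geq2\), the determinant of \(G_I\) vanishes
exactly when the vectors \(A_i\), \(i\in I\), are linearly dependent. Two or
three of them are never dependent. Four are dependent exactly when the
corresponding points of \(\R^d\cup\{\infty\}\) lie on a circle or a line,
where \(A_0\) corresponds to \(\infty\). This gives the description of
\(\delta>0\) for \(d=3\) stated in Section~\ref{sec:main}.

\subsection{The field near the branch locus}

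At a point of \(M\), put
\[
  N=|X|\geq\max(1,|x|),\qquad Y=X/N,\qquad
  \ell_i=\langle Y,A_i\rangle,\qquad
  \sigma=\min_{1\leq i\leq n}|\ell_i|.
\]

\begin{lemma}[No cancellation of poles]\label{lem:poles}
Let \(\rho=c\,\delta^4\kappa^{-2}\), with \(c\) sufficiently small. At every
point of \(M\) with \(\sigma\leq\rho\), one has
\(|\nabla V|\geq2\alpha N^{-\alpha-1}\).
\end{lemma}

\begin{proof}
Put \(\tau=c_1\delta\), where \(c_1\) is a small constant, and assume
\(\rho\leq\tau\). The set
\[
  I=\{i\in\{0,\ldots,n\}:\ |\ell_i|\leq\tau\}
\]
contains an index \(i_*\geq1\) with \(|\ell_{i_*}|=\sigma\).

We first show that \(|I|\leq d\). Suppose that \(J\subset I\) has \(d+1\)
elements. Let \(\Pi\) be the projection onto the span of the \(A_j\),
\(j\in J\), that is orthogonal for the bilinear form. By \eqref{eq:inverse},
\(\|\Pi\|\leq C/\delta\). Its kernel is spanned by a real vector \(e\) with
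\(|e|=1\). The identity
\(U-\Pi U=\langle U,e\rangle e/\langle e,e\rangle\), valid for all \(U\),
shows that \(|\langle e,e\rangle|\geq c\delta\). Write
\(Y=\sum_{j\in J}y_jA_j+\beta e\). By \eqref{eq:inverse},
\(|y_j|\leq C\tau/\delta\), so \(|\beta|\geq\frac12\) when \(c_1\) is small.
Now
\[
  0=\langle Y,Y\rangle=\sum_{j\in J}y_j\ell_j+\beta^2\langle e,e\rangle
\]
gives \(\delta\leq C\tau^2/\delta\). This is false for small \(c_1\).

Next, put \(v_i=N^{\alpha+1}q_ie^{-(\alpha+1)\lambda_i}\) for \(i\geq1\). Then
\[
  |v_i|=|q_i|\,|\ell_i|^{-\alpha-1},\qquad
  E:=\sum_{i=1}^nv_i(x-a_i)=-\frac{N^{\alpha+1}}{2\alpha}\nabla V.
\]
Suppose that \(|E|<1\). With \(s=N\sum_{i\geq1}v_i\) and a suitable \(v_0\),
we have
\begin{equation}\label{eq:balance}
  \sum_{i=0}^nv_iA_i-sY=(0,-E,0).
\end{equation}
Since \(\sum_{i\geq1}|v_i\ell_i|\leq\kappa\sigma^{-\alpha}\), pairing
\eqref{eq:balance} with \(Y\) gives
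\(|v_0\ell_0|\leq\kappa\sigma^{-\alpha}+2\leq2\kappa\sigma^{-\alpha}\).
Consequently
\begin{equation}\label{eq:regular-part}
  \sum_{i\notin I}|v_i|\leq m:=3\kappa\sigma^{-\alpha}/\tau.
\end{equation}

Suppose that \(|I|\geq2\), and let \(v_I=(v_i)_{i\in I}\). Equations
\eqref{eq:balance} and \eqref{eq:regular-part} give \(|s|\leq C(|v_I|+m)\).
Pairing \eqref{eq:balance} with each \(A_j\), \(j\in I\), therefore gives
\[
  |G_Iv_I|\leq C(\tau|s|+m)\leq C(\tau|v_I|+m).
\]
For small \(c_1\), \eqref{eq:inverse} yields \(|v_I|\leq Cm/\delta\). Since
\(|v_I|\geq\sigma^{-\alpha-1}\), we obtain
\(\sigma^{-1}\leq C\kappa/\delta^2\).

Suppose instead that \(I=\{i_*\}\). Then \(1/N=|\ell_0|>\tau\), so
\(|x-a_j|\leq2/\tau\) for all \(j\). Also
\(|x-a_{i_*}|^2\geq|Q_{i_*}|\geq\sigma\). Hence
\[
  \sigma^{-\alpha-1/2}\leq|v_{i_*}|\,|x-a_{i_*}|\leq1+2m/\tau,
\]
and \(\sigma^{-1/2}\leq C\kappa/\delta^2\). Both conclusions contradict
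\(\sigma\leq\rho\) when the constant in \(\rho\) is small.
\end{proof}

\subsection{The count}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Put \(R'=(R^2/\rho)^2\), and define
\[
  \Omega=M\cap\{\sigma>\rho,\ |x|<R'\},\qquad
  \psi=\frac{\log(\rho/|Q_1|)}{\log R'}.
\]
The function \(\psi\) is pluriharmonic. On \(\overline\Omega\),
\[
  |Q_i|\geq\rho\max(1,|x|)\geq\tfrac13\rho\,(1+|x-a_i|).
\]
In particular \(\psi\leq0\), and \(\psi\leq-1\) where \(|x|=R'\). On the rest
of \(\partial\Omega\) we have \(\sigma=\rho\) and \(N\leq3R'^2\), and
Lemma~\ref{lem:poles} applies. Thus the hypotheses of
Theorem~\ref{thm:count} hold with \(H=(\kappa R/\delta)^C\) and
\(b=\kappa\rho^{-\alpha}\).

By Lemma~\ref{lem:poles}, every real equilibrium with \(|x|\leq R\) lies in
\(\Omega\). It satisfies \(|V|\leq b\), and also \(\psi\geq-\frac12\) because
\(|Q_1|\leq R^2\). This proves (i).

For real \(x\) with \(|x|\geq2\),
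\[
  -\frac{x\cdot\nabla V(x)}{2\alpha}
  =|x|^{-2\alpha}\Bigl(\sum_iq_i+O\bigl(|x|^{-1}\textstyle\sum_i|q_i|\bigr)\Bigr).
\]
Hence every equilibrium satisfies \(|x|\leq C\kappa_0\), and (ii) follows
from (i).
\end{proof}

\section{Shields and harmonic measure}
\label{sec:shields}

In this section and the next, the charges are positive, \(0<\alpha\leq1\), and
the sites lie in \(\R^2\), which we identify with \(\CC\).

Lemma~\ref{lem:poles} has no analogue that is uniform in the sites: on some
sheets, two nearby charges acquire opposite signs and almost cancel. We avoid
these sheets by removing discs that contain whole clusters, so that no path
can pass between the members of a cluster. The task is to find discs of
polynomial size on whose boundaries the enclosed cluster dominates the field.
It is enough that such discs carry most of the harmonic measure.

\subsection{Shields and good scales}

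Write \(\Delta(a,r)\) for a closed disc, and put
\[
  \mu(E)=\sum_{a_j\in E}q_j,\qquad m_a(r)=\mu(\Delta(a,r)),\qquad
  \phi(t)=\frac{(1+t)^{1-\alpha}}{|1-t|^{1+\alpha}},
\]
with \(\phi(1)=\infty\). For a site \(a\), we have
\(1\leq m_a(r)\leq\kappa\). We call \(\Delta(a,s)\) a \emph{shield} if \(a\)
is a site and
\begin{equation}\label{eq:shield}
  \sum_{|a_j-a|>s/100}q_j\,\phi\bigl(|a_j-a|/s\bigr)
  \leq\tfrac14\,m_a(s/100).
\end{equation}
Let \(\gamma\in(0,\alpha]\) be a small constant, to be fixed in the next
proof. A pair \((a,r)\), where \(a\) is a site and \(r>0\), is \emph{good} if
\begin{equation}\label{eq:good}
  m_a(tr)\leq t^\gamma m_a(r)\qquad\text{for all }t\geq1.
\end{equation}
A good pair need not produce a shield of radius comparable to \(r\), since a
sparse chain of charges can obstruct every circle. In that case the chain has
many small shields of its own, as the following lemma shows.

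\begin{lemma}[Capacity of shields]\label{lem:capacity}
There are constants \(\gamma\) and \(\Gamma>0\), depending only on \(\alpha\),
with the following property. For every good pair \((a,r)\), some finite union
\(F\subset\Delta(a,400r)\) of shields carries a probability measure \(\nu\)
with
\begin{equation}\label{eq:energy}
  \iint\log\frac{r}{|z-z'|}\,d\nu(z)\,d\nu(z')\leq\Gamma.
\end{equation}
In particular, the logarithmic capacity of \(F\) is at least
\(e^{-\Gamma}r\).
\end{lemma}

\begin{proof}
We use induction on the number of sites in \(\Delta(a,400r)\). No constant
\(c\) or \(C\) below depends on \(\Gamma\). Normalize \(a=0\) and \(r=1\), and
put \(m=m_0(1)\). If \(\Delta(0,s)\) is a shield for some \(s\in[100,200]\),
take the uniform measure on its boundary. Assume from now on that there is no
such \(s\).

\smallskip
\noindent\emph{Obstructing rings.}
For each \(s\in[100,200]\), the failure of \eqref{eq:shield} gives
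\[
  \sum_{|a_j|>1}q_j\,\phi(|a_j|/s)>m/4.
\]
In the terms with \(\bigl||a_j|-s\bigr|>1\), we have
\(\phi(|a_j|/s)\leq C|a_j|^{-2\alpha}\). By \eqref{eq:good},
\[
  \sum_{|a_j|>1}q_j|a_j|^{-2\alpha}
  =\int_1^\infty2\alpha t^{-2\alpha-1}\bigl(m_0(t)-m\bigr)\,dt
  \leq\frac{\gamma m}{2\alpha-\gamma}.
\]
Fix \(\gamma\) so small that these terms contribute at most \(m/8\). Since
\(1+\alpha\leq2\), the other terms satisfy
\[
  \sum_{||a_j|-s|\leq1}q_j\,\bigl||a_j|-s\bigr|^{-2}\geq cm.
\]
Splitting this sum dyadically, we find \(t\in(0,1]\) for which the ring
\(\{z:\bigl||z|-s\bigr|\leq t\}\) has \(\mu\)-measure at least \(ct^3m\). In
particular, the present case cannot occur when \(0\) is the only site in
\(\Delta(0,400)\), which starts the induction.

By compactness of \([100,200]\) and the Vitali covering lemma, there are
finitely many such rings \(\cR_k\), with parameters \((s_k,t_k)\), for which
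the intervals \(J_k=[s_k-2t_k,s_k+2t_k]\) are disjoint and
\begin{equation}\label{eq:rings}
  \mu(\cR_k)\geq ct_k^3m,\qquad \sum_kt_k\geq2.
\end{equation}

\smallskip
\noindent\emph{Good pairs in one ring.}
Fix \(k\), and put \(\Lambda_k=(10^6/t_k)^\gamma m\). If \(a'\in\cR_k\) is a
site and \(u\geq t_k/1000\), then
\[
  m_{a'}(u)\leq m_0(u+201)\leq(u+201)^\gamma m<\Lambda_ku^\gamma.
\]
Since \(m_{a'}\geq1\), there is a largest \(r'>0\) with
\(m_{a'}(r')\geq\Lambda_kr'^\gamma\). It satisfies
\begin{equation}\label{eq:stopping}
  r'<\frac{t_k}{1000},\qquad
  m_{a'}(r')=\Lambda_kr'^\gamma,\qquad
  m_{a'}(u)\leq\Lambda_ku^\gamma\quad(u\geq r').
\end{equation}
Thus \((a',r')\) is good. By the Vitali lemma, we can select pairs
\((b_l,r_l)\), \(l\in L_k\), among these so that the discs
\(\Delta(b_l,800r_l)\) are disjoint and the discs \(\Delta(b_l,2400r_l)\)
cover the sites in \(\cR_k\). Then \eqref{eq:rings} and \eqref{eq:stopping}
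give
\begin{equation}\label{eq:ring-sum}
  \sum_{l\in L_k}r_l^\gamma\geq c\,\frac{\mu(\cR_k)}{\Lambda_k}\geq ct_k^4.
\end{equation}

\smallskip
\noindent\emph{Weights.}
For \(l\in L_k\), put
\[
  \Delta_l=\Delta(b_l,400r_l),\qquad
  p_l=\frac{t_k}{\sum_{k'}t_{k'}}\cdot
      \frac{r_l^\gamma}{\sum_{l'\in L_k}r_{l'}^\gamma}.
\]
Summed over all the rings, \(\sum p_l=1\), and each \(p_l\leq\frac12\). The
doubles of the discs \(\Delta_l\) are pairwise disjoint, since those from
\(L_k\) lie in \(\{|z|\in J_k\}\). We claim that
\begin{equation}\label{eq:frostman}
  \sum_{l:\ \Delta_l\subset\Delta(z,u)}p_l\leq Cu^{\gamma/4}
  \qquad(z\in\CC,\ u>0).
\end{equation}
We may assume \(u\leq1\). A ring contributes only if \(J_k\) meets
\([|z|-u,|z|+u]\). The rings with \(t_k\leq u\) therefore contribute at most
\(Cu\) in total, and at most two other rings contribute.

Consider one of these two. Its contributing discs are disjoint, and they lie
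within distance \(2u\) of the centre of any one of them. By
\eqref{eq:stopping}, their radii satisfy \(\sum r_l^\gamma\leq(2u)^\gamma\).
By \eqref{eq:ring-sum}, their total weight is at most
\[
  \min\bigl(t_k,\ Ct_k^{-3}u^\gamma\bigr)\leq Cu^{\gamma/4}.
\]
This proves \eqref{eq:frostman}.

\smallskip
\noindent\emph{Energy.}
Each \(\Delta_l\) lies in \(\Delta(0,400)\) and omits the site \(0\). By
induction, a finite union of shields in \(\Delta_l\) carries a probability
measure \(\nu_l\) of logarithmic energy at most \(\Gamma+\log(1/r_l)\). Put
\(\nu=\sum p_l\nu_l\).

Let \(z\in\Delta_l\). If another disc \(\Delta_{l'}\) meets \(\Delta(z,u)\),
then it lies in \(\Delta(z,3u)\), because \(z\) is outside its double. By
\eqref{eq:frostman}, the logarithmic potential of \(\nu-p_l\nu_l\) at \(z\) is
at most \(C\int_0^1u^{\gamma/4-1}\,du\leq C\). Also \eqref{eq:frostman} gives
\(p_l\leq Cr_l^{\gamma/4}\), so \(p_l\log(1/r_l)\leq C\). The energy of
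\(\nu\) is therefore at most
\[
  C+\sum_lp_l^2\bigl(\Gamma+\log(1/r_l)\bigr)\leq C_0+\tfrac12\Gamma.
\]
The choice \(\Gamma=2C_0\) closes the induction.
\end{proof}

\subsection{A domain bounded mostly by shields}

\begin{proposition}[Shielded domain]\label{prop:domain}
Suppose that \(\dist(0,\cA)=1\), and let \(0<s_0\leq\frac14\). There are a
number \(R\leq(\kappa/s_0)^C\), a domain \(D\subset\CC\), a finite family
\(\mathcal S\) of shields, and a continuous function
\(u\colon\overline D\to[-1,0]\), harmonic in \(D\), with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\Delta(0,\frac14)\subset D\subset\Delta(0,R)\) and
\(\dist(D,\cA)\geq1/R\).
\item The shields in \(\mathcal S\) are disjoint from \(D\) and have radius at
most \(s_0\).
\item Each point of \(\partial D\) either satisfies \(u=-1\) or lies on the
boundary circle of a shield in \(\mathcal S\).
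\item \(u\geq-\frac14\) on \(\Delta(0,\frac14)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(\rho=(\kappa/s_0)^{-C_2}\), where \(C_2\) is a large constant chosen
below, and put \(R=1+\rho^{-99}\).

For a site \(a\), the function \(f(\tau)=\log m_a(e^\tau)\) is nondecreasing,
with values in \([0,\log\kappa]\). If \((a,e^\tau)\) is not good, then
\(f(\tau')-f(\tau)>\gamma(\tau'-\tau)\) for some \(\tau'>\tau\). By the
Hardy--Littlewood maximal inequality for the measure \(df\), such \(\tau\)
form a set of measure at most \(C\log\kappa\). We can therefore choose good
pairs \((a,r_1),\ldots,(a,r_J)\) with
\[
  \rho\leq r_j\leq\frac{s_0}{400},\qquad r_{j+1}\leq\frac{r_j}5,\qquad
  J\geq c\log\frac1\rho-C\log\frac\kappa{s_0}.
\]
Let \(\mathcal S\) consist of the shields that Lemma~\ref{lem:capacity}
provides for these pairs, for all sites \(a\). Remove from \(\{|z|<R\}\) all
the shields in \(\mathcal S\) and all the discs \(\Delta(a,\rho)\),
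\(a\in\cA\). Let \(D\) be the component of the remainder that contains \(0\).
Then \(D\supset\{|z|<\frac34\}\), and (i) and (ii) hold. The domain satisfies
the exterior disc condition, so it is regular for the Dirichlet problem.

Let \(g\) be the Green function of \(D\) with pole at \(0\), extended by zero.
It is continuous and subharmonic on \(\CC\setminus\{0\}\). Its Riesz measure
there is the harmonic measure \(\omega\) of \(D\) at \(0\). For every site
\(a\), we have \(g\leq\log(2R)\) on \(\Delta(a,\frac14)\).

Fix \(a\) and \(j\geq2\). Let \(F\subset\Delta(a,400r_j)\) be the
corresponding union of shields, let \(\nu_F\) be its equilibrium measure, and
put
\[
  g_F(z)=\int\log|z-z'|\,d\nu_F(z')-\log\capa F.
\]
This function is nonnegative, and it is harmonic off \(F\). It is at most
\(\log(800r_j/\capa F)\) on \(\Delta(a,400r_j)\), and at least
\(\log(1600r_j/\capa F)\) on the circle \(|z-a|=2000r_j\). Since \(g=0\) on
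\(F\), the maximum principle gives
\[
  \max_{\Delta(a,400r_j)}g
  \leq\frac{\log(800r_j/\capa F)}{\log(1600r_j/\capa F)}
      \max_{\Delta(a,2000r_j)}g
  \leq(1-c)\max_{\Delta(a,400r_{j-1})}g.
\]
The last step uses \(\capa F\geq e^{-\Gamma}r_j\). Iterating, and then
applying Jensen's formula, we obtain
\[
  \omega(\Delta(a,\rho))\log2\leq\max_{\Delta(a,2\rho)}g
  \leq\rho^c(\kappa/s_0)^C\log(2R).
\]
There are at most \(\kappa\) sites. Hence, for large \(C_2\), the discs
\(\Delta(a,\rho)\) have total harmonic measure at most \(\frac1{100}\).

Now let \(a\) be a site with \(|a|=1\). The harmonic function
\(\log(|z-a|/\rho)\) is nonnegative on \(\overline D\). It equals
\(\log(1/\rho)\) at \(0\), and it is at least \(100\log(1/\rho)\) on
\(|z|=R\). So this circle also has harmonic measure at most \(\frac1{100}\).

The closed set
\[
  B=\partial D\cap\Bigl(\{|z|=R\}\cup\bigcup_{a\in\cA}\Delta(a,\rho)\Bigr)
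\]
thus has \(\omega(B)\leq\frac1{50}\). Choose a continuous function
\(\partial D\to[-1,0]\) that equals \(-1\) on \(B\) and has
\(\omega\)-integral at least \(-\frac18\). Let \(u\) be its harmonic
extension. Property (iii) holds by construction. Harnack's inequality for
\(-u\) in \(\{|z|<\frac34\}\) gives (iv).
\end{proof}

\section{Proof of the coplanar theorem}
\label{sec:planar}

\subsection{The local count}

On \(\CC^2\), use the coordinates \(z=x_1+ix_2\) and \(w=x_1-ix_2\). The real
plane is \(\{\overline w=z\}\), and
\[
  Q_j=(z-a_j)(w-\overline a_j).
\]

\begin{proposition}[Local count]\label{prop:local}
Let \(x_0\in\R^2\setminus\cA\) and \(r=\dist(x_0,\cA)\). The disc
\(\Delta(x_0,r/4)\) contains at most \(\kappa^C\) equilibria, counted with
multiplicity.
\end{proposition}

\begin{proof}
Normalize \(x_0=0\) and \(r=1\). Apply Proposition~\ref{prop:domain} with
\(s_0=(20\kappa)^{-1/(2\alpha)}\). Let \(\Omega\) be the connected component
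of
\[
  \pi^{-1}\{(z,w):\ z\in D,\ \overline w\in D\}
\]
that contains the real point \(0\). Put
\[
  \psi=u(z)+u(\overline w),\qquad b=2\kappa.
\]
The function \(\psi\) is pluriharmonic and nonpositive. The real points of
\(\Delta(0,\frac14)\) lie in \(\Omega\), and they satisfy
\(\psi\geq-\frac12\) and \(0<V\leq(4/3)^{2\alpha}\kappa\leq b\). On
\(\overline\Omega\), we have \(|x|\leq R\) and
\[
  |Q_j|=|z-a_j|\,|\overline w-a_j|\geq\max\bigl(R^{-2},R^{-1}|x-a_j|\bigr).
\]
So hypothesis (a) of Theorem~\ref{thm:count} holds with \(H=\kappa^C\). It
remains to verify (b).

At a point of \(\partial\Omega\), either \(z\in\partial D\) or
\(\overline w\in\partial D\). We treat the first case; the second follows by
exchanging \((z,a_j)\) with \((w,\overline a_j)\). If \(u(z)=-1\), then
\(\psi\leq-1\). Otherwise there is a shield \(\Delta(a_k,s)\in\mathcal S\)
with
\[
  |z-a_k|=s\leq s_0,\qquad |\overline w-a_k|\geq s.
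\]
Since \(V_z=-\alpha\sum q_je^{-\alpha\lambda_j}/(z-a_j)\), we have the
pointwise identity
\begin{equation}\label{eq:identity}
  V-\frac{\overline w-z}{\alpha}\,V_z=\sum_{j=1}^nq_jt_j,\qquad
  t_j=e^{-\alpha\lambda_j}\,\frac{\overline w-a_j}{z-a_j}.
\end{equation}
Here
\[
  |t_j|=|z-a_j|^{-1-\alpha}\,|\overline w-a_j|^{1-\alpha}.
\]
Because \(\alpha\leq1\), no term becomes large when \(\overline w\) approaches
a site. More precisely, the triangle inequality gives
\begin{equation}\label{eq:outer}
  |t_k|\geq s^{-2\alpha},\qquad
  |t_j/t_k|\leq\phi\bigl(|a_j-a_k|/s\bigr).
\end{equation}

Suppose that \(|a_j-a_k|\leq s/100\), and put
\[
  \epsilon_1=\frac{a_k-a_j}{z-a_k},\qquad
  \epsilon_2=\frac{a_k-a_j}{\overline w-a_k}.
\]
The shield is disjoint from \(D\), so
\(|\epsilon_1|,|\epsilon_2|\leq\frac1{100}\) on all of \(\overline\Omega\).
With principal logarithms, the function
\[
  \lambda_j-\lambda_k-\Log(1+\epsilon_1)-\Log(1+\overline\epsilon_2)
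\]
is continuous on the connected set \(\overline\Omega\). It takes values in
\(2\pi i\Z\) and vanishes at the real point \(0\), so it vanishes identically.
Therefore, with principal powers,
\begin{equation}\label{eq:inner}
  \frac{t_j}{t_k}
  =(1+\epsilon_1)^{-1-\alpha}(1+\overline\epsilon_2)^{-\alpha}(1+\epsilon_2),
  \qquad \operatorname{Re}\frac{t_j}{t_k}\geq\frac12.
\end{equation}

Use \eqref{eq:inner} for the sites in \(\Delta(a_k,s/100)\), and use
\eqref{eq:outer} and \eqref{eq:shield} for the others. This gives
\[
  \Bigl|\sum_jq_jt_j\Bigr|
  \geq\bigl(\tfrac12-\tfrac14\bigr)\,m_{a_k}(s/100)\,|t_k|
  \geq\tfrac14s_0^{-2\alpha}=5\kappa.
\]
By \eqref{eq:identity}, either \(|V|\geq4\kappa=2b\), or
\(|\nabla V|\geq|V_z|\geq\alpha\kappa/(2R)\). Thus (b) holds with
\(H=\kappa^C\), and Theorem~\ref{thm:count} applies.
\end{proof}

\subsection{The global count}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
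Take the plane of the sites to be \(\{x_3=\cdots=x_d=0\}\). For \(k\geq3\),
\[
  \partial_kV=-2\alpha\,x_k\sum_jq_jQ_j^{-\alpha-1},
\]
and the sum is positive at real points. Hence all equilibria lie in the plane,
and their multiplicities in \(\R^d\) and in the plane agree. We may assume
\(d=2\).

Let \(x\) be an equilibrium, let \(a_i\) be a nearest site, and put
\(r=|x-a_i|\). We claim that some site \(a_j\) satisfies
\begin{equation}\label{eq:pair}
  r/2<|a_j-a_i|\leq3\kappa r.
\end{equation}
Suppose not, and consider the component of
\(\sum q_j(x-a_j)|x-a_j|^{-2\alpha-2}\) in the direction of \(x-a_i\). The
site \(a_i\) contributes at least \(r^{-2\alpha-1}\). The other sites within
distance \(r/2\) of \(a_i\) contribute positively. The remaining sites
contribute at most \(\kappa(2\kappa r)^{-2\alpha-1}<r^{-2\alpha-1}\) in
absolute value. So the field does not vanish, a contradiction.

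Assign to each equilibrium one pair \((i,j)\) as in \eqref{eq:pair}. Fix a
pair, and put \(L=|a_j-a_i|\). Its equilibria lie in \(\Delta(a_i,2L)\), at
distance at least \(L/(3\kappa)\) from \(\cA\). A maximal
\(L/(12\kappa)\)-separated subset of them has at most \(C\kappa^2\) points.
The discs of Proposition~\ref{prop:local} about these points cover all the
equilibria of the pair. Since there are at most \(n^2\leq\kappa^2\) pairs, the
total multiplicity is at most \(\kappa^C\).
\end{proof}

\section{Point-charge consequences}
\label{sec:consequences}

We now specialize to the Coulomb potential in \(\R^3\), so that all constants
are absolute. Equilibria are counted with multiplicity.

\begin{corollary}[Equal and integer coplanar charges]\label{cor:equal}
Any \(n\) equal coplanar charges have at most \(n^C\) equilibria. More
generally, coplanar positive integer charges with sum \(S\) have at most
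\(S^C\) equilibria.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:planar}, with \(\kappa=n\) and \(\kappa\leq S\)
respectively.
\end{proof}

\begin{corollary}[Lattice configurations in space]\label{cor:lattice}
Let the sites belong to \(\{1,\ldots,L\}^3\), with no three collinear and no
four concyclic. Let the charges be nonzero integers of absolute value at most
\(L\), with nonzero sum. Then there are at most \(L^C\) equilibria.
\end{corollary}

\begin{proof}
We have \(\kappa,\kappa_0\leq L^4\). Before rescaling, the determinants in
\eqref{eq:delta} are nonzero integers. Each is homogeneous of degree at most
\(8\) in the distances, so \(\delta\geq(2L)^{-8}\). Apply
Theorem~\ref{thm:signed}(ii).
\end{proof}

For mixed signs, the finiteness theorem of \cite{EPS} covers the equilibria at
which \(\sum q_i|x-a_i|^{-3}\neq0\). The next statement covers all equilibria,
under a condition on the sites alone.

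\begin{corollary}[Signed finiteness]\label{cor:finite}
If no three sites are collinear and no four are concyclic, then every choice
of nonzero real charges has finitely many equilibria.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:signed}(i), the set of equilibria is discrete. It is also
semialgebraic, and hence finite.
\end{proof}

\section{Examples and the role of general position}
\label{sec:examples}

The first two examples are well known. They show that neither part of the
condition \(\delta>0\) can simply be omitted for signed Coulomb charges.

\begin{example}[Three collinear sites]
Place unit charges at \((0,0,\pm1)\) and the charge \(-2^{-1/2}\) at the
origin. In the plane \(x_3=0\), at distance \(r\) from the origin, the field
is radial, with component
\[
  2r(r^2+1)^{-3/2}-2^{-1/2}r^{-2}.
\]
It vanishes on the entire circle \(r=1\).
\end{example}

\begin{example}[Four concyclic sites]
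Place the charge \(1\) at \((\pm1,0,0)\) and the charge \(-1\) at
\((0,\pm1,0)\). No three sites are collinear, but every point of the
\(x_3\)-axis is an equilibrium.
\end{example}

The last example shows that a polynomial lower bound for \(\delta\) holds for
most configurations.

\begin{example}[Typical sites in space]
Choose \(n\) sites independently and uniformly in the unit cube, and let
\(0<\varepsilon<1\). Before rescaling, each of the \(O(n^4)\) determinants in
\eqref{eq:delta} is one of finitely many fixed nonzero polynomials in the
coordinates of at most four sites. Such a polynomial is smaller than \(t\) in
absolute value with probability at most \(Ct^c\). Hence
\(\delta\geq(\varepsilon/n)^C\) with probability at least \(1-\varepsilon\).
For such sites, Theorem~\ref{thm:signed} gives at most
\((\kappa/\varepsilon)^C\) equilibria, simultaneously for all choices of
positive charges.
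\end{example}

\end{document}
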